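# Concave Price Impact in Competitive Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the price impact of a large trader from a continuous time equilibrium among a continuum of forward looking traders, each of whom pays a concave cost per trade. Although the individual problems are not convex, a market clearing price exists for every random order flow, and it cannot be manipulated. Our main result identifies this price for all flows of small total size $\varepsilon$. To leading order it is given by a propagator with kernel $\kappa\log\frac1{|t-s|+\varepsilon}$, with $\kappa$ explicit. In particular a block order has impact asymptotic to $\kappa\varepsilon\log(1/\varepsilon)$, so Kyle's lambda is infinite in a fully rational market. We also locate the square-root law. When turnover is low, it holds, with an explicit prefactor, for orders much larger than the volume traded over one discount horizon, and it fails for much smaller blocks.

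## 1 Introduction

Empirically, the price move caused by an order is a concave function of its size; see Bouchaud, Farmer and Lillo [6]. The best known form of this observation is the square-root law: an order of size $\varepsilon$ moves the price by about the volatility times $\sqrt{\varepsilon/V}$, where $V$ is the traded volume per unit of time. In mathematical finance the impact function is usually an input. In this paper it is an output. We show that concave and transient impact arises in a competitive market of rational traders whose costs make them trade in lumps, and we compute it.

Our starting point is the work of Ma, Song, Xu and Zhang [25]. In the models of Çetin, Jarrow and Protter [10] and Bank and Baum [4], the liquidity cost disappears when orders are split. It is shown in [25] that a cost which is concave near zero behaves differently: even without a fixed fee, the optimal strategy makes finitely many trades, so that liquidity is paid for. There, as in the propagator models of [7, 16], the cost and the price dynamics are postulated. Such postulates are delicate. Lee [23] has recently proved that a nonlinear power of the trading rate, combined with power-law decay, always allows price manipulation.

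The existing derivations of impact are of several kinds. The latent order book of Tóth et al. [28] and Donier et al. [12], which is related to the price formation model of Lasry and Lions [22], produces the square-root law, but its traders do not time their trades in response to the predictable decay of the impact. Farmer et al. [14] obtain the law from fair pricing and a power-law distribution of order sizes. Equilibrium models such as those of Kyle [21] and Gârleanu and Pedersen [15] give linear impact, and Çetin and Waelbroeck [11] obtain nonlinear asymptotics for large orders. Donier and Bouchaud [13] argue that equilibrium models cannot produce an infinite slope at zero, because they "would always predict a linear impact for small quantities". As for equilibria with trading costs, the theory mostly concerns convex costs; see [17]. The fixed cost economy of Lo, Mamaysky and Wang [24] has two traders with exactly offsetting needs and no outside order flow.

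We prove three theorems. The first gives an equilibrium for an arbitrary random order flow, and shows that every nonzero flow has a positive cost, however finely it is split. The second determines the equilibrium price for small flows, uniformly over all execution schedules. It yields the law $\kappa\varepsilon\log(1/\varepsilon)$, so rationality does not force linearity. The third proves the square-root law for $V/r\ll\varepsilon\ll1$, where $r$ is the discount rate, and shows that the lower threshold is sharp. We know of no earlier derivation of either law in a dynamic equilibrium with non-convex costs.

The non-convexity of the individual problems disappears on aggregation, and equilibrium prices are subgradients of a convex liquidity cost. We estimate this cost from both sides and never solve the coupled free boundary problem. The upper bound uses a device from [22, 9, 12]: buyers and sellers are encoded in one signed solution of a heat equation. The lower bound rests on an identity which expresses the net number of sales, for every nearly optimal strategy, as a half-derivative of the displacement of the trading thresholds. Economies with inaction bands have been linearized by Alvarez, Lippi and Souganidis [1]. Linearization is not enough here, since the linear response to a block is infinite. The idea that a density vanishing linearly at the threshold gives a square root is due to [28, 13].

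Section 2 describes the model and states the results. Section 3 treats the market without outside orders, and Section 4 constructs the equilibrium. The logarithmic law is proved in Section 5 and the square-root law in Section 6. Four technical proofs are collected in Section 7.

## 2 Problem Formulation

### 2.1 The model

Public information is described by a filtered probability space $(\Omega^0,\mathcal G,P^0;\mathbf G)$ satisfying the usual conditions, with $\mathcal G=\mathcal G_\infty$. There is one risky asset and a discount rate $r>0$. The price of the asset is its fundamental value plus a deviation $p_t$. Trading at the fundamental value has zero expected gain, so only $p$ appears below.

There is a unit mass of traders. The exposure of a typical trader is
$$X_t=\xi+\sigma W_t+Z_t,\qquad X_{0-}=\xi .$$
Here $\sigma>0$, $W$ is a Brownian motion describing her private hedging needs, and $Z$ is her cumulative purchase. The initial exposure $\xi$, the process $W$ and $\mathcal G$ are independent. Let $\mathbf H$ be the usual augmentation of the filtration generated by $\mathbf G$, $\xi$ and $W$. As in [27], exposure carries a quadratic holding cost with coefficient $\gamma>0$. As in [25], a trade $\delta Z_t:=Z_t-Z_{t-}$ costs $c(\delta Z_t)$. Put
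$$J(Z):=E\Big[\int_0^\infty e^{-rt}\frac\gamma2X_t^2\,dt+\sum_{t\ge0}e^{-rt}c(\delta Z_t)\Big].$$
Processes of finite variation vanish at $0-$, and integrals against them include time $0$. We write
$$\langle p,dZ\rangle:=E\int e^{-rt}p_t\,dZ_t,\qquad \|Z\|:=E\int e^{-rt}|dZ_t| .$$

**Definition 2.1.** A *strategy* is a probability kernel from $(\omega^0,\xi,W)$ to càdlàg pure jump paths $Z$ of locally finite variation such that:

(i) for each $t$, the conditional law of $(Z_s)_{s\le t}$ is $\mathcal H_t$-measurable;

(ii) $J(Z)<\infty$.

Thus a trader may randomize privately but cannot look ahead. Given $\mathcal G$ the traders are independent copies of one another, so the quantity sold by the population is
$$Q^Z_t:=-E[Z_t\mid\mathcal G].$$

### 2.2 The equilibrium problem

An *order flow* is a bounded, càdlàg, $\mathbf G$-adapted process $Q$ with $\|Q\|<\infty$. It is the cumulative purchase of an outside large trader, who may trade continuously or in blocks.

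**Definition 2.2.** An *equilibrium* for $Q$ is a bounded $\mathbf G$-progressive process $p$ together with a strategy $Z^*$ such that:

(i) $Z^*$ minimizes $J(Z)+\langle p,dZ\rangle$ over all strategies;

(ii) the market clears, that is, $Q^{Z^*}=Q$.

When $\mathbf G$ is trivial and $Q$ is a block of size $\varepsilon$ at time $0$, we write $I(\varepsilon)$ for $p_0$ in any equilibrium. In the spirit of the market indifference prices of [5], the *liquidity cost* of $Q$ is
$$F(Q):=\inf\{J(Z):Q^Z=Q\}-\inf_ZJ(Z).$$

### 2.3 Technical assumptions

**(H1)** The function $c$ is even, $c(0)=0$, and $c(z)/z\to\infty$ as $z\downarrow0$. On $(0,\infty)$ it is $C^3$, with $c''\le0\le c'''$ and $c'\ge\lambda$ for some $\lambda>0$.

**Remark 2.3.** Under (H1), $c$ is subadditive and $\lambda|z|\le c(z)\le C(1+|z|)$. Examples are $c_0+\lambda|z|+c_1|z|^\alpha$ for $z\ne0$, with $0<\alpha<1$, $c_0,c_1\ge0$ and $c_0+c_1>0$. The leading example $|z|^\alpha$ of [25], where trades are bounded, can be extended from any bounded range so as to satisfy (H1).

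Set $\theta:=\gamma/r$ and $k:=\sqrt{2r}/\sigma$. The next result is proved in Section 7.

**Proposition 2.4.** *Assume (H1). There are $A>0$ and $0<a<b<\bar x$ such that*
$$U(x):=\frac\theta2x^2+\frac\theta{k^2}-A\cosh kx\ \ \text{for }|x|\le\bar x,\qquad U(x):=U(\bar x)\ \ \text{for }|x|>\bar x,$$
*is $C^1$ on $\mathbb R$ and increasing on $[0,\bar x]$, and such that*
$$g(x,y):=c(x-y)+U(y)-U(x)\ge0 .$$
*The only zeros of $g$ with $x\neq y$ are $\pm(b,a)$, and the Hessian of $g$ is positive definite there.*

Let $\Delta:=b-a$. The *band strategy* $Z^0$ sells $\Delta$ whenever $X$ reaches $b$ and buys $\Delta$ whenever $X$ reaches $-b$; compare [19] for affine costs. Define
$$\rho(x):=\frac{(b-|x|)^+\wedge\Delta}{\Delta(a+b)},\qquad \nu:=\frac{\sigma^2}{2\Delta(a+b)},\qquad V:=\nu\Delta .$$
Since $\frac{\sigma^2}2\rho''=\nu(\delta_b+\delta_{-b}-\delta_a-\delta_{-a})$, the density $\rho$ is stationary under $Z^0$. Sales and purchases each occur at rate $\nu$, and $V$ is the volume per unit of time. We assume that the market is initially at rest.

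**(H2)** The initial exposure $\xi$ has density $\rho$.

Both assumptions are in force from now on. With derivatives taken at $(b,a)$, put
$$m:=-\frac{g_{xy}}{g_{yy}},\qquad H:=g_{xx}-\frac{g_{xy}^2}{g_{yy}}>0,\qquad \kappa:=\frac{H(a+b)}{2\pi\Delta}.\tag{2.1}$$

### 2.4 Main results

**Theorem 2.5.** *Every order flow $Q$ admits an equilibrium. In every equilibrium,*
$$F(Q')\ge F(Q)+\langle p,dQ'-dQ\rangle\quad\text{for all order flows }Q'.\tag{2.2}$$
*Moreover $\langle p,dQ\rangle\ge F(Q)>0$ unless $Q=0$. In particular there is no price manipulation.*

**Theorem 2.6.** *Fix $T>0$. There are $C,\varepsilon_0>0$, depending only on $T,c,r,\gamma,\sigma$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $Q$ be an order flow which is constant after $T$ and has total variation at most $\varepsilon$. Put $L:=\log(1/\varepsilon)$ and*
$$\mathcal P_t:=\kappa\int_{[0,T]}\log\frac1{|t-s|+\varepsilon}\,dQ_s .$$
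*Then*
$$\Big|F(Q)-\frac12E\int e^{-rt}\mathcal P_t\,dQ_t\Big|\le C\varepsilon^2L^{1/2}.\tag{2.3}$$
*For every equilibrium and every $\mathbf G$-stopping time $\tau\le T$,*
$$E\big|p_\tau-E[\mathcal P_\tau\mid\mathcal G_\tau]\big|\le C\varepsilon L^{3/4}.\tag{2.4}$$
*In particular $I(\varepsilon)\sim\kappa\,\varepsilon\log(1/\varepsilon)$ as $\varepsilon\downarrow0$.*

**Theorem 2.7.** *Fix $c,r,\gamma$, let $\sigma\to0$ and $\varepsilon\to0$, and put $s_\varepsilon:=\theta\sigma\sqrt{\varepsilon/V}$.*

*(i) Suppose that $r\varepsilon/V\to\infty$. Then $I(\varepsilon)/s_\varepsilon\to1$. More generally, let $\bar Q\le1$ be a nondecreasing order flow, and let $\hat p$ be the optional projection of $\int_t^\infty re^{-r(s-t)}\sqrt{\bar Q_s}\,ds$. Then any equilibrium prices $p$ for $\varepsilon\bar Q$ satisfy*
$$E\int e^{-rt}\big|p_t/s_\varepsilon-\hat p_t\big|\,d\bar Q_t\to0 .$$

*(ii) Suppose that $n:=r\varepsilon/V\to0$. Then $0\le I(\varepsilon)/s_\varepsilon\le C\sqrt n\log(1/n)\to0$.*

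**Remark 2.8.** (i) By (2.4), an order executed at a constant rate over a time $\varepsilon^\alpha$, $\alpha>0$, has final impact asymptotic to $\min(\alpha,1)\,\kappa\varepsilon L$. Expected future orders enter the price through the same kernel as past ones.

(ii) The factor $\theta\sigma$ is the volatility of a trader's buy-and-hold marginal valuation $-\theta X$. For a deterministic program, the limit $\hat p$ at completion depends on the total size only, and not on the schedule.

(iii) A crossover from linear to square-root impact is reported in [8]. If $r$ is a market interest rate, however, $V/r$ is far larger than typical orders. Our results then say that the observed square-root law requires short effective horizons, or an ingredient absent from this model, such as private information.

(iv) We do not prove that $p$ is unique; the estimates hold for all equilibria. We also do not identify the impact when $r\varepsilon/V$ is of order one.

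## 3 The Unperturbed Market

Let $\ell:=\frac\gamma2x^2+\frac{\sigma^2}2U''-rU$. Then $\ell=0$ for $|x|<\bar x$, and $\ell\ge-\frac{\sigma^2}2U''(\bar x-)>0$ for $|x|>\bar x$. The function $U$ is bounded and $U'$ is Lipschitz. Itô's formula therefore gives, for every strategy,
$$D(Z):=J(Z)-EU(\xi)=E\Big[\int_0^\infty e^{-rt}\ell(X_t)\,dt+\sum_te^{-rt}g(X_{t-},X_t)\Big].\tag{3.1}$$
The same identity holds from any deterministic initial point. Hence $D\ge0=D(Z^0)$, the pair $(0,Z^0)$ is an equilibrium for $Q=0$, and $F(Q)=\inf\{D(Z):Q^Z=Q\}$.

Let $d(x,y)$ be the distance from $(x,y)$ to $\{\pm(b,a)\}$. Fix $d_0<\min(a,\Delta/4,\bar x-b)$ so small that $g\ge d^2/C$ on $\{d\le d_0\}$. A trade at time $t$ is *regular* if $d_t:=d(X_{t-},X_t)\le d_0$, and *irregular* otherwise.

**Lemma 3.1.** *For every strategy,*
$$E\Big[\sum_{\rm reg}e^{-rt}d_t^2+\sum_{\rm irr}e^{-rt}|\delta Z_t|+\int_0^\infty e^{-rt}\mathbf 1_{\{|X_t|>b\}}dt\Big]\le CD(Z).$$

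*Proof.* We have $g(x,y)\ge|x-y|/C$ on $\{d\ge d_0\}$. For small $|x-y|$ this holds because $U$ is Lipschitz and $c(z)/|z|\to\infty$. For large $|x-y|$ it holds because $U$ is bounded. In between it follows by compactness, since $g=c(x-y)$ when $|x|,|y|\ge\bar x$. With (3.1), this bounds the two sums.

Let $\chi(x):=\cosh(k(|x|-b)^+)-1$ for $|x|\le\bar x$, extended to a compactly supported $C^{1,1}$ function. Then
$$\tfrac{\sigma^2}2\chi''-r\chi\ge r\mathbf 1_{\{|x|>b\}}-C\ell\ \text{ a.e.},\qquad \chi(x)-\chi(y)\le Cg(x,y).$$
Since $\chi(\xi)=0$, Itô's formula for $e^{-rt}\chi(X_t)$ bounds the last term. ∎

**Lemma 3.2.** *Let $|x|\le b$ and $z\in\mathbb R$. A trader who starts at $x+z$ and copies the trades of the band strategy started at $x$ has cost at most $U(x+z)+\frac12(\theta+\|U''\|_\infty)z^2$.*

*Proof.* Her cost has the form $U(x)+l z+\frac\theta2z^2$, with $l$ independent of $z$. By (3.1) it is at least $U(x+z)$ for all $z$, so $l=U'(x)$. Now apply Taylor's formula. ∎

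## 4 Existence of the Equilibrium

Let $\mathbb L$ be the Hilbert space of $\mathbf G$-progressive processes with inner product $(Q,R):=E\int e^{-rt}Q_tR_t\,dt$ and norm $|\cdot|_2$. We regard $F$ as a function on $\mathbb L$, with $\inf\emptyset=\infty$. Since $E[X_t\mid\mathcal G]=-Q_t^Z$,
$$\tfrac\gamma2|Q^Z|_2^2+\lambda\|Q^Z\|\le J(Z).\tag{4.1}$$
Also $\langle p,dZ\rangle=-\langle p,dQ^Z\rangle$ for every bounded $\mathbf G$-progressive $p$. The following lemma is proved in Section 7.

**Lemma 4.1.** *The function $F$ is convex and lower semicontinuous on $\mathbb L$. The infimum defining it is attained whenever it is finite.*

**Lemma 4.2.** *Let $Q$ be an order flow and $M:=c(1)+\theta/2+\theta\sup|Q|$. If $F(Q')<\infty$, then $F(Q)\le F(Q')+M\|Q-Q'\|$. In particular $F(Q)<\infty$.*

*Proof.* Let $Q^Z=Q'$, and let $R:=Q-Q'=R^+-R^-$ be the Jordan decomposition. Take independent standard Poisson processes $N^\pm$, and add to $Z$ the trades $N^-(R^-_t)-N^+(R_t^+)$. The new strategy clears $Q$. By subadditivity its trading cost rises by at most $c(1)\|R\|$. The quantity $E[X_t^2\mid\mathcal G]$ rises by
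$$Q_t^2-Q_t'^2+R_t^++R_t^-\le(2\sup|Q|+1)(R_t^++R^-_t).$$
Since $E\int e^{-rt}(R^+_t+R^-_t)\,dt=\|R\|/r$, the inequality follows. For the last claim take $Q'=0$. ∎

*Proof of Theorem 2.5.* Let $Z^*$ attain $F(Q)$.

*Step 1.* Let $\Pi$ be the convex set of processes $\pi=\sum_i\mathbf 1_{A_i}\pi_i(t)$, where $(A_i)$ is a finite $\mathcal G$-measurable partition, $\pi_i\in C^1_c([0,\infty))$ and $|\pi_i|\le M$. If $\|R\|<\infty$, then $\langle\pi,dR\rangle=(r\pi-\dot\pi,R)$ and $\sup_\Pi\langle\pi,dR\rangle=M\|R\|$. By Lemma 4.2,
$$F(Q)=\min_{Q'\in\mathbb L}\ \sup_{\pi\in\Pi}\big[F(Q')-(r\pi-\dot\pi,Q'-Q)\big].$$
The bracket is affine in $\pi$. By Lemma 4.1 and (4.1), it is convex in $Q'$ with weakly compact sublevel sets. Under these conditions the minimum and the supremum can be interchanged [3, §6.2]. Taking optional projections of a maximizing sequence, we get optional processes $p^n$ with $|p^n|\le M$ and
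$$J(Z)+\langle p^n,dZ\rangle\ge J(Z^*)-\langle p^n,dQ\rangle-1/n\quad\text{for all strategies }Z.\tag{4.2}$$

*Step 2.* By Mazur's lemma we may pass to forward convex combinations and assume that $p^n$ converges $P^0\otimes|dQ|$-a.e., and almost surely at every rational time. Let $\Gamma$ be the optional set on which $p^n$ converges. Define
$$p_t:=\lim_np^n_t\ \text{ on }\Gamma,\qquad p_t:=\limsup_{s\downarrow t,\ s\in\mathbb Q}p_s\ \text{ off }\Gamma .$$
This process is bounded and progressive. The right side of (4.2) tends to $J(Z^*)+\langle p,dZ^*\rangle$. Hence
$$J(Z)+\langle p,dZ\rangle\ge J(Z^*)+\langle p,dZ^*\rangle\tag{4.3}$$
for every strategy which trades only on $\Gamma$.

*Step 3.* Let $Z$ be any strategy, with trades $z_i$ at stopping times $\tau_i$, $i\ge1$. Fix $\eta\in(0,1)$. We postpone each trade made off $\Gamma$ as follows. At time $\tau_i$ choose a rational $\bar\tau_i>\tau_i$ with $\bar\tau_i-\tau_i\le\eta^24^{-i}/(1+z_i^2)$. By the definition of $p$, some rational $s\in(\tau_i,\bar\tau_i)$ satisfies $|p_s-p_{\tau_i}|\le\eta$. Let $\tau_i'$ be the first such $s$ in a fixed finite set of rationals, or $\bar\tau_i$ if there is none. This is a stopping time. If the finite set is large enough,
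$$E\big[e^{-r\tau_i}|z_i|\,;\,|p_{\tau_i'}-p_{\tau_i}|>\eta\big]\le\eta2^{-i}.$$
The postponed strategy $Z'$ trades only on $\Gamma$. By subadditivity its trading cost is no larger than that of $Z$. Moreover $E\int e^{-rt}|Z'_t-Z_t|^2dt\le\eta^2$ and $\langle p,dZ'\rangle=\langle p,dZ\rangle+O(\eta)$. Applying (4.3) to $Z'$ and letting $\eta\to0$ gives (4.3) for $Z$. Thus $(p,Z^*)$ is an equilibrium.

*Step 4.* In any equilibrium, (4.3) shows that $Z^*$ attains $F(Q)$ and that (2.2) holds. Taking $Q'=0$ gives $\langle p,dQ\rangle\ge F(Q)$. Suppose $F(Q)=0$. By Lemma 3.1, $X$ never leaves $[-b,b]$, and every trade goes from $\pm b$ to $\pm a$. These trades are isolated, so the trader must trade as soon as she reaches $\pm b$. Hence $Z^*=Z^0$ and $Q=0$. ∎

## 5 The Logarithmic Law

In this section $Q$ is as in Theorem 2.6 and $\varepsilon$ is small. Measuring quantities in units of $\sigma$, we may assume that $\sigma=1$. Then $\kappa=H/(4\pi\nu\Delta^2)$. Put $T_1:=T+1$ and $h:=\varepsilon\sqrt L$. Let $\psi(t):=\min(t^{-1/2},th^{-3/2})$ for $t>0$ and $\psi(t):=0$ for $t\le0$, and define
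$$B_t:=\int\psi(t-s)\,dQ_s,\qquad \mathcal E:=\int_0^{T_1}e^{-rt}B_t^2\,dt .$$
For $t>0$ we have $\psi(t)=(t+h)^{-1/2}+O(h(t+h)^{-3/2})$. An elementary integration then gives, uniformly in $s,s'\le T$,
$$\int_0^{T_1}e^{-rt}\psi(t-s)\psi(t-s')\,dt=e^{-rs}\log\frac1{|s-s'|+h}+O(1).$$
Consequently
$$\kappa\mathcal E=\int e^{-rt}\mathcal P_t\,dQ_t+O(\varepsilon^2\log L),\qquad \mathcal E\le C\varepsilon^2L .\tag{5.1}$$

### 5.1 The upper bound

**Proposition 5.1.** $F(Q)\le\frac\kappa2E[\mathcal E]+C\varepsilon^2\sqrt L$.

We construct a strategy which clears the market exactly. Traders close to a threshold fill the outside order. The band is shifted by an amount $\beta_t$, chosen so that its two ends are always hit at the same rate $j_t$.

Mollify $Q$ with a kernel supported in $(0,1/n)$. The resulting flows are adapted and converge to $Q$ in $\mathbb L$, and their energies $\mathcal E$ converge boundedly. By Lemma 4.1, we may therefore assume that $Q$ has a bounded continuous derivative $\dot Q$ vanishing after $T+\frac12$. We work with a fixed $\omega^0$.

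Extend $\rho$ from $[-b,b]$ by $\rho(x+2b)=-\rho(x)$, so that $\rho(x)=2\nu(b-x)$ near $b$. For a measure $\mu$ on $(-b,b)$ let
$$K_t\mu(x):=\int\sum_{i\in\mathbb Z}\frac{(-1)^i}{\sqrt{2\pi t}}e^{-(x-y+2ib)^2/2t}\,\mu(dy).$$
Fix a smooth probability density $\zeta$ supported in $[1,2]$, and set $\zeta^\pm(x):=h^{-1/2}\zeta((b\mp x)/\sqrt h)$. For continuous functions $\beta$ and $j$ define
$$v:=\big(\dot Q+2(1-m)j\beta\big)/\Delta,$$
and, with $v^\pm$ the positive and negative parts of $v$,
$$S_t:=\sum_\pm\Big[v_t^\pm\big(\zeta^\pm(\cdot\pm\Delta)-\zeta^\pm\big)+j_t\delta_{\pm a-m\beta_t}-\nu\delta_{\pm a}\Big],\qquad u(t):=\int_0^tK_{t-s}S_s\,ds .$$
Let $\varphi:=\rho+u$. We require that
$$\varphi(t,b-\beta_t)=0,\qquad j_t=-\tfrac12\varphi_x(t,b-\beta_t).\tag{5.2}$$
The next lemma is proved in Section 7.

**Lemma 5.2.** *For small $\varepsilon$, (5.2) has a unique continuous solution on $[0,T_1]$ with $|\beta|\le\sqrt h/2$ and $|j-\nu|\le\nu$. It depends measurably and non-anticipatively on $Q$, and $\beta$ is smooth. Moreover $\varphi\ge\nu\sqrt h$ on the supports of $\zeta^\pm$, and*
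$$\int_0^{T_1}\big(|v_t|+|\beta_t|+\|u(t)\|_{L^2(-b,b)}\big)dt\le C\varepsilon,\tag{5.3}$$
$$|j-\nu|\le CL^{-1/2},\qquad \Big\|\beta-\frac{B}{2\sqrt{2\pi}\,\nu\Delta}\Big\|_{L^2(0,T_1)}\le C\varepsilon .\tag{5.4}$$

*Proof of Proposition 5.1. Step 1.* Consider the following rule. On reaching $\pm b-\beta_t$, trade to $\pm a-m\beta_t$. In between, sell $\Delta$ with intensity $v_t^+\zeta^+(X_{t-})/\varphi(t,X_{t-})$, and buy $\Delta$ with intensity $v^-_t\zeta^-(X_{t-})/\varphi(t,X_{t-})$. These intensities are bounded. Let $\mathcal A_t$ be the forward operator of these extra trades.

On $(-b-\beta_t,b-\beta_t)$ we have
$$\varphi_t=\tfrac12\varphi_{xx}+\mathcal A_t\varphi+j_t\sum_\pm\delta_{\pm a-m\beta_t},\qquad\varphi(0)=\rho .$$
By (5.2) and antiperiodicity, $\varphi$ vanishes at both ends and has outward flux $j_t$ through each of them.

These are the forward equations of the rule, and they determine the law of $X_t$ and the two hitting rates. Indeed, write them in Duhamel form, using Brownian motion killed at the moving ends. The true law and hitting measures solve the resulting linear system, and so does $(\varphi,j\,dt,j\,dt)$ by Green's formula. On short time intervals the system is a contraction in a weighted total variation norm, because $\mathcal A_t$ is bounded and the points $\pm a-m\beta_t$ stay away from the ends.

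Thus $X_t$ has density $\varphi(t)$, and the population sells at the net rate
$$j\big(\Delta-(1-m)\beta\big)-j\big(\Delta+(1-m)\beta\big)+\Delta v=\dot Q .$$

*Step 2.* By (5.3) there is a first time $t^*\in[T+\frac12,T_1]$ at which $|\beta_t|+\|u(t)\|_{L^2}\le2C\varepsilon$. It is a $\mathbf G$-stopping time. The density of $X_{t^*}+\beta_{t^*}$ is supported in $[-b,b]$ and differs from $\rho$ by $O(\varepsilon)$ in $L^2$. The difference $R$ of the two distribution functions therefore satisfies $|R(x)|\le C\varepsilon\sqrt{b-|x|}$.

The squared quadratic Wasserstein distance between the two laws is at most $4\int R^2/\rho$, by [26], and this is $O(\varepsilon^2)$. Monotone rearrangement thus gives $X'$ with density $\rho$ and $E[|X_{t^*}-X'|^2\mid\mathcal G]\le C\varepsilon^2$. After $t^*$ the trader copies the band strategy started at $X'$. The net flow is then zero, so the market clears at all times.

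*Step 3.* We evaluate (3.1). By Lemma 3.2, the period after $t^*$ contributes $O(\varepsilon^2)$. Before $t^*$ we have $\ell(X)=0$. Each extra trade has $g\le Ch$, so by (5.3) these trades contribute at most $Ch\varepsilon=C\varepsilon^2\sqrt L$. By (2.1), a trade at either end has $g=\frac H2\beta^2+O(|\beta|^3)$. By (5.4) and (5.1), such trades contribute at most
$$(1+CL^{-1/2})\,\nu H\int_0^{T_1}e^{-rt}\beta_t^2\,dt\le\frac H{8\pi\nu\Delta^2}\,\mathcal E+C\varepsilon^2\sqrt L .$$
The coefficient of $\mathcal E$ is $\kappa/2$. ∎

### 5.2 The lower bound

**Proposition 5.3.** $F(Q)\ge\frac\kappa2E[\mathcal E]-C\varepsilon^2\sqrt L$.

Let $Z$ clear $Q$. By Definition 2.1, for almost every $\omega^0$ the conditional law of $(\xi,W,Z)$ is a strategy which clears the deterministic flow $Q(\omega^0)$. So we may assume that $Q$ is deterministic. By (5.1) we may also assume that
$$D:=D(Z)\le C\varepsilon^2L=Ch^2,$$
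since otherwise there is nothing to prove.

Let $\mu^+(dt)$ and $\mu^-(dt)$ be the expected numbers of regular sales and regular purchases, and let $\mu:=\mu^++\mu^-$. Each regular trade costs at least $c(\Delta/2)$, so $\mu[0,T+2]\le C$. Write $\sum_+$ and $\sum_-$ for sums over these two kinds of trade. For such a trade let $\beta_t:=\pm b-X_{t-}$, so that $|\beta_t|\le d_t$. Define the half-derivative
$$\mathcal Dq(t):=-\sqrt{2/\pi}\int_0^\infty q'(t+s)\,s^{-1/2}ds .$$
The following identity is the key to the lower bound. It is proved in Section 7.

**Lemma 5.4.** *If $q$ is Lipschitz on $[0,\infty)$ and vanishes after $T+2$, then*
$$\int q\,d\mu^\pm-\nu\int q\,dt=\pm E\sum\nolimits_\pm\mathcal Dq(t)\,\beta_t+O\big(\|q\|_1\sqrt D+\|q'\|_\infty D\big).$$

We first use it to show that regular trades occur at nearly the stationary rate.

**Lemma 5.5.** *We have $|\mu[0,t]-2\nu t|\le C\varepsilon L$ for $t\le T_1$. Consequently, for Lipschitz $f$ on $[0,T_1]$,*
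$$\Big|\int_{[0,T_1]}f\,d\mu-2\nu\int_0^{T_1}f\,dt\Big|\le C\varepsilon L\,\big(\|f\|_\infty+\|f'\|_1\big).\tag{5.5}$$

*Proof.* Let $q_s(t):=\min((s-t)^+/h,1)$, and put
$$\omega:=\sup_{s\le T_1+h}\Big|\int q_s\,d\mu-2\nu\int q_s\,dt\Big|<\infty .$$
Since $q_t\le\mathbf 1_{[0,t]}\le q_{t+h}$, we have $|\mu[0,t]-2\nu t|\le\omega+2\nu h$ for $t\le T_1$.

Direct calculation gives $(\mathcal Dq_s(t))^2\le C/(s-t)$ for $t\le s-h$, and $(\mathcal Dq_s(t))^2\le Cq_s(t)/h$ for $t>s-h$. On the first range we integrate by parts. On the second we use
$$\int_{t>s-h}q_s\,d\mu=\int q_s\,d\mu-\mu[0,s-h]\le2\omega+Ch .$$
It follows that $\int(\mathcal Dq_s)^2d\mu\le C(L+\omega/h)$. Lemmas 5.4 and 3.1 and the Cauchy–Schwarz inequality now give
$$\omega\le C\sqrt D\,(L+\omega/h)^{1/2}+CD/h\le Ch\,(L+\omega/h)^{1/2}.$$
Hence $\omega\le Ch\sqrt L=C\varepsilon L$. Integration by parts gives (5.5). ∎

*Proof of Proposition 5.3. Step 1.* Fix a smooth function $\vartheta$ with values in $[0,1]$, equal to $1$ on $[0,T+\frac12]$ and to $0$ after $T_1$. Put
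$$f(t):=e^{-rt}\vartheta(t)B_t,\qquad q(t):=\int_t^\infty f(t')(t'-t)^{-1/2}dt' .$$
Abel's formula gives $\mathcal Dq=\sqrt{2\pi}f$. We claim that
$$|q(t)|\le C\int\log\Big(2+\frac1{|t-s|+h}\Big)|dQ_s|,\qquad|q'(t)|\le C\int\frac{|dQ_s|}{|t-s|+h}.$$
By linearity it suffices to treat a unit order at time $s$. Then $f$ is Lipschitz and supported in $[s,T_1]$, with $|f(t)|\le C(t-s+h)^{-1/2}$ and $|f'(t)|\le C(t-s+h)^{-3/2}$. The bound on $q$ follows by integration. For the bound on $q'$, use $q'(t)=\int_t^\infty f'(t')(t'-t)^{-1/2}dt'$ when $t\ge s-h$, and $q'(t)=\frac12\int_s^\infty f(t')(t'-t)^{-3/2}dt'$ when $t<s-h$. The claim implies
$$\|q\|_2\le C\varepsilon,\qquad\|q\|_\infty+\|q'\|_1\le C\varepsilon L,\qquad\|q'\|_\infty\le C\varepsilon/h .\tag{5.6}$$
By (5.5) we also have $\int q^2d\mu\le C\varepsilon^2$.

*Step 2.* We compute $\int q\,dQ$ in two ways. We have $\|B\|_\infty+\|B'\|_1\le C\varepsilon/\sqrt h$, and $|B|\le C\varepsilon$ after $T+\frac12$. Also $\int_0^\infty|t^{-1/2}-\psi(t)|\,dt\le C\sqrt h$. Fubini's theorem therefore gives
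$$\int q\,dQ=\mathcal E+O(\varepsilon^2).$$
On the other hand, market clearing and Lemma 3.1 give
$$\int q\,dQ=-E\sum_tq(t)\,\delta Z_t=\Delta\int q\,d(\mu^+-\mu^-)+O\Big(\sqrt D\,\Big(\int q^2d\mu\Big)^{1/2}+\|q\|_\infty D\Big).$$
Apply Lemma 5.4 and (5.6). With $y_t:=\sqrt{2\pi}\,\kappa\Delta\,\vartheta(t)B_t$, we obtain
$$\kappa\mathcal E=E\sum_{\rm reg}e^{-rt}y_t\beta_t+O(\varepsilon^2\sqrt L).\tag{5.7}$$

*Step 3.* For a regular trade and any real $y$,
$$y\beta_t\le g(X_{t-},X_t)+\frac{y^2}{2H}+C|y|^3 .$$
Indeed, if $d_t\ge C|y|$ with $C$ large, then $y\beta_t\le d_t^2/C\le g$. Otherwise Taylor's formula and (2.1) give $g\ge\frac H2\beta_t^2-C|y|^3$.

Now $|y_t|\le C\sqrt\varepsilon$, and (5.5) gives
$$\int_{[0,T_1]}e^{-rt}B_t^2\,d\mu\le2\nu\mathcal E+C\varepsilon L\cdot\varepsilon^2/h=2\nu\mathcal E+C\varepsilon^2\sqrt L .$$
Inserting these bounds into (5.7), we get
$$\kappa\mathcal E\le D+\frac{2\pi\nu\Delta^2\kappa^2}{H}\,\mathcal E+C\varepsilon^2\sqrt L=D+\frac\kappa2\mathcal E+C\varepsilon^2\sqrt L .\qquad∎$$

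### 5.3 Proof of Theorem 2.6

Propositions 5.1 and 5.3, together with (5.1), give (2.3). Next let
$$Y:=\varepsilon L^{-1/4}\,\mathrm{sgn}\big(p_\tau-E[\mathcal P_\tau\mid\mathcal G_\tau]\big),\qquad Q':=Q+Y\mathbf 1_{[\tau,\infty)} .$$
Apply (2.3) to $Q$, and to $Q'$ with $2\varepsilon$ in place of $\varepsilon$. Doubling $\varepsilon$ changes the kernel $e^{-rt}\log\frac1{|t-s|+\varepsilon}$ by $O(1)$, and so does exchanging $s$ and $t$. Since $Y^2L\le\varepsilon^2\sqrt L$, inequality (2.2) yields
$$E[e^{-r\tau}p_\tau Y]\le F(Q')-F(Q)\le E[e^{-r\tau}\mathcal P_\tau Y]+C\varepsilon^2\sqrt L .$$
This is (2.4). For a block at time $0$ we have $\mathcal P_0=\kappa\varepsilon L$. ∎

## 6 The Square-Root Law

In this section $\sigma$ is small, and constants do not depend on it. Let $\bar c(z):=c(z)/z+\theta z/2$ for $z>0$. The identity $c(z)/z=c(0+)/z+\int_0^1c'(sz)\,ds$ shows that $\bar c$ is convex. It is strictly convex, since otherwise $c(0+)=0$ and $c'$ would be affine near $0$, contrary to (H1). It tends to infinity at $0$ and at $\infty$, so it has a unique minimizer $\Delta_0$. Write $\theta b_0:=\bar c(\Delta_0)$. The first order condition gives $b_0-\Delta_0=c'(\Delta_0)/\theta>0$.

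**Lemma 6.1.** *We have $\bar c(\Delta)\le\theta b$. As $\sigma\to0$,*
$$b=b_0+O(\sigma),\quad\Delta\to\Delta_0,\quad A\cosh kb=O(\sigma),\quad\|U''\|_\infty=O(1/\sigma),\quad\bar x-b\ge\sigma/C .$$

*Proof.* For $0<z\le b$,
$$g(b,b-z)=z\big(\bar c(z)-\theta b\big)+A\big(\cosh kb-\cosh k(b-z)\big).$$
Taking $z=\Delta$ gives $\theta b_0\le\bar c(\Delta)\le\theta b$. Taking $z=\Delta_0$, and using $U'(b)>0$, gives
$$\theta\Delta_0(b-b_0)\le A\cosh kb\le\theta b\coth(kb_0)/k .$$
Since $1/k=O(\sigma)$, the first three asymptotic claims follow.

The function $\theta-Ak^2\cosh kx$ is concave and vanishes at some $x_0\in(a,b)$, because $U'(a)=U'(b)$. Its integral over $[0,2x_0]$ is thus nonpositive, so $\bar x\le2b$. From $U'(\bar x)=0$ we get $\|U''\|_\infty\le\theta+\theta k\bar x\coth k\bar x\le C/\sigma$. Finally, $U'(b)=c'(\Delta)\ge\lambda$ gives $\bar x-b\ge\lambda/\|U''\|_\infty$. ∎

In particular $V=\sigma^2/(2(a+b))$ is of order $\sigma^2$, and $s_\varepsilon$ is of order $\sqrt\varepsilon$.

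*Proof of Theorem 2.7 (i).* Here $\sigma=o(\sqrt\varepsilon)$. We first show that, uniformly over nondecreasing flows $\bar Q\le2$,
$$F(\varepsilon\bar Q)=\varepsilon s_\varepsilon\big(\Phi(\bar Q)+o(1)\big),\qquad\Phi(\bar Q):=\frac23E\int_0^\infty re^{-rt}\bar Q_t^{3/2}dt .\tag{6.1}$$
Put $Q:=\varepsilon\bar Q$ and $y_t:=\sqrt{2(a+b)Q_t}$, so that $\theta y_t=s_\varepsilon\sqrt{\bar Q_t}$.

*Step 1.* Let a trader with $\xi=b-z$ sell $\Delta$ as soon as $y_t\ge z$, and make no other trade. For small $\varepsilon$ we have $y\le\Delta$, and the form of $\rho$ shows that this strategy clears $Q$.

Never trading has excess cost $D(0)=E[A\cosh k\xi]$. This is $O(\sigma^3)$ by Lemma 6.1, because $\cosh k\xi\le2\cosh(kb)\,e^{-k(b-|\xi|)}$. Compared with never trading, the sale adds the expected cost $\Delta(\bar c(\Delta)-\theta\xi)\le\theta\Delta z$, valued at the time of sale. Hence
$$F(Q)\le C\sigma^3+E\int_0^\infty re^{-rt}\int_0^{y_t}\frac{\theta z^2}{a+b}\,dz\,dt=C\sigma^3+\varepsilon s_\varepsilon\Phi(\bar Q).$$

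*Step 2.* Define
$$G(x):=\sup_z\Big[\frac\theta2x^2-\frac\theta2(x+z)^2-c(z)\Big]=\sup_{z>0}\,z\big(\theta|x|-\bar c(z)\big)^+ .$$
Then $G=0$ on $[-b_0,b_0]$ and $G(x)\le\theta x^2/2$. The maximizer tends to $\Delta_0$ as $|x|\downarrow b_0$. So for each $\eta>0$,
$$G(x)\le(1+\eta)\theta\Delta_0(|x|-b_0)_++C_\eta(|x|-b_0)_+^2 .\tag{6.2}$$
By subadditivity, $J(Z)\ge E\int re^{-rt}[\frac\theta2X_t^2+c(Z_t)]\,dt$. With $X^0:=\xi+\sigma W$, the definition of $G$ gives
$$\tfrac\theta2X_t^2+c(Z_t)+\theta y_tZ_t\ge\tfrac\theta2(X^0_t)^2-G(X_t^0+y_t).$$
Since $\inf J\le J(0)$, it follows that
$$F(Q)\ge E\int_0^\infty re^{-rt}\big[\theta y_tQ_t-G(X^0_t+y_t)\big]dt .$$
We have $\rho(b-z)\le z/(\Delta(a+b))$ for all $z\ge0$. Thus for real $x$ and $i=1,2$,
$$E(\pm\xi+x-b_0)_+^i\le\frac{(x+b-b_0)_+^{i+2}}{(i+1)(i+2)\Delta(a+b)} .$$
Use this with $x=\pm(y_t+\sigma W_t)$, together with (6.2) and Lemma 6.1. We get
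$$E\int_0^\infty re^{-rt}G(X^0_t+y_t)\,dt\le E\int_0^\infty re^{-rt}\frac{\theta y_t^3}{6(a+b)}\,dt+o(\varepsilon^{3/2}).$$
Since $y_t^3/(6(a+b))=y_tQ_t/3$, this completes the proof of (6.1).

*Step 3.* Let $\bar Q\le1$ and $\eta\in(0,1)$. Put $Y_t:=\mathrm{sgn}(p_t/s_\varepsilon-\hat p_t)$ and $d\bar Q':=(1+\eta Y)\,d\bar Q$. Since $|\bar Q'-\bar Q|\le\eta\bar Q$, Taylor's formula and Fubini's theorem give
$$\Phi(\bar Q')-\Phi(\bar Q)\le\eta\langle\hat pY,d\bar Q\rangle+C\eta^2 .$$
By (2.2) and (6.1), $\langle|p/s_\varepsilon-\hat p|,d\bar Q\rangle\le C\eta+o(1)/\eta$. As $\eta$ is arbitrary, the claim follows. For a block, $\hat p_0=1$. ∎

*Proof of Theorem 2.7 (ii).* Now $\varepsilon=o(\sigma^2)$. We use $K$ and $\zeta^+$ from Section 5.1, with $h:=M\varepsilon$ for a large constant $M$, and with the time variable $s:=\sigma^2t$.

At time $0$ let a trader at $x$ sell $\Delta$ with probability $\varepsilon\zeta^+(x)/(\Delta\rho(x))\le C/M$. This fills the block. Let $\varphi_0$ be the resulting density of $X_0$, and write
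$$\varphi(s):=K_s\varphi_0=K_s\rho+u(s).$$
Put $\lambda_1:=\pi^2/(8b^2)$. Since $\rho\ge C^{-1}\cos(\pi x/2b)$, we have $-\partial_xK_s\rho(b)\ge e^{-\lambda_1s}/C$. Inside the band $\rho''$ consists of point masses at $\pm a$, so $|\partial_x^2K_s\rho|\le Ce^{-\lambda_1s}$ near $b$. Hence $-e^{\lambda_1s}\partial_xK_s\rho$ lies between two positive constants in a fixed neighbourhood of $b$. Also
$$|u|\le C\varepsilon e^{-\lambda_1s}\big(1+(s+h)^{-1/2}\big),\qquad|u_x|\le Ce^{-\lambda_1s}/M .$$
For $M$ large and $\varepsilon$ small, $\varphi(s)$ therefore has a unique zero $b-\beta_s$ in that neighbourhood. This zero is smooth in $s$, the flux through it is bounded, and
$$|\beta_s|\le C\varepsilon\big(1+(s+\varepsilon)^{-1/2}\big).$$

After time $0$ the trader waits until she reaches $\pm b-\beta_s$. She then trades $\mp\Delta$, and afterwards copies the band strategy started at $\pm a$. The density of the traders who are still waiting is $\varphi(s)$. By antiperiodicity the two ends are reached at equal rates, so all expected trades after time $0$ cancel. Thus the market clears.

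While the trader waits, $\ell(X)=0$, because $|\beta|\le C\sqrt\varepsilon<\bar x-b$. Moreover $g(x,x\mp\Delta)\le\|U''\|_\infty(x\mp b)^2$. By (3.1) and Lemmas 3.2 and 6.1, the liquidity cost of the block satisfies
$$F(\varepsilon)\le\frac C\sigma\Big[\varepsilon h+\int_0^\infty e^{-rs/\sigma^2}\beta_s^2\,ds\Big]\le\frac C\sigma\,\varepsilon^2\log\frac{\sigma^2}\varepsilon .$$
By (2.2), $0\le\varepsilon I(\varepsilon)\le F(2\varepsilon)$. Since $n$ is of order $\varepsilon/\sigma^2$, the result follows. ∎

## 7 Some Technical Proofs

### 7.1 Proof of Proposition 2.4

For $A>0$ let $U_A(x):=\frac\theta2x^2+\theta k^{-2}-A\cosh kx$, and put
$$\Lambda(A):=\sup_{0\le y<x}\frac{U_A(x)-U_A(y)}{c(x-y)} .$$
For $A<\theta/k^2$, the function $U_A'$ is strictly concave on $[0,\infty)$, positive on an interval $(0,\bar x)$, and negative beyond it. So $\Lambda$ is finite. As a supremum of affine functions it is convex, hence continuous. It tends to $\infty$ as $A\downarrow0$, and $\Lambda(\theta/k^2)\le0$. Fix $A$ with $\Lambda(A)=1$.

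The ratio tends to $0$ at the diagonal, so the supremum is attained at a pair with $0\le y<x\le\bar x$. Since $c'>0=U'(0)=U'(\bar x)$, every such pair has $y>0$ and $x<\bar x$. The map $x\mapsto|x|\wedge\bar x$ is $1$-Lipschitz, and $c$ is strictly increasing on $[0,\infty)$. Hence $g\ge0$ everywhere, and its off-diagonal zeros are exactly these pairs and their negatives.

It remains to prove uniqueness and nondegeneracy. For $0<z<\bar x$, the function $y\mapsto U(y+z)-U(y)$ has negative second derivative on $[0,\bar x-z]$. Its maximum $\Psi(z)$ is attained at the point where $U'(y)=U'(y+z)$. Thus $\Psi$ is smooth, and
$$\Psi'(z)=\max_y\min\{U'(y),U'(y+z)\}.$$
This is strictly concave in $z$, because $U'$ is strictly concave and different values of $z$ have different endpoints $y$ and $y+z$. So $c-\Psi\ge0$ has a strictly convex derivative.

At a zero $\Delta$ of $c-\Psi$, the first derivative vanishes and the second is nonnegative. If the second derivative were zero, then $(c-\Psi)'>0$ to the left of $\Delta$, and $c-\Psi$ would be negative there. So $(c-\Psi)''(\Delta)>0$. A convex function has at most one zero with positive slope, so $\Delta$ is unique, and hence so is $(b,a)$. In the coordinates $(z,y)=(x-y,y)$, the Hessian of $g$ has the positive diagonal entry $U''(a)-U''(b)$, with Schur complement $(c-\Psi)''(\Delta)>0$. ∎

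### 7.2 Proof of Lemma 4.1

A mixture of strategies is a strategy, and both $J$ and $Q^Z$ are affine under mixing. So $F$ is convex.

Suppose that $Q^{Z^n}\to Q$ in $\mathbb L$ and that $J(Z^n)$ converges to a finite limit. Regard paths, extended by zero to negative times, as elements of $L^1_{\rm loc}(\mathbb R)$. Since $\lambda\|Z^n\|\le J(Z^n)$, Helly's theorem shows that their laws are tight. By [20], a subsequence converges stably over $(\omega^0,\xi,W)$ to a kernel $Z$.

We use the following case of [2, Theorem 4.7]. Let $c$ be concave and increasing on $(0,\infty)$, with $c(z)/z\to\infty$ at $0$. Then a weak-$*$ limit in $BV$ of pure jump functions with bounded $\sum c(\delta Z)$ is a pure jump function, and this sum is lower semicontinuous. Now
$$\sum_te^{-rt}c(\delta Z_t)=\int_0^\infty re^{-rs}\sum_{t<s}c(\delta Z_t)\,ds .$$
By Fatou's lemma, the pathwise cost, taken to be $\infty$ unless the path is pure jump, is lower semicontinuous on $L^1_{\rm loc}$. Hence $Z$ is pure jump and $J(Z)\le\lim J(Z^n)$.

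Let $f$ be a bounded continuous function of the path on $[0,t]$. The variables $E[f(Z^n)\mid\mathcal H_\infty]$ are $\mathcal H_t$-measurable and converge weakly in $L^1$, so their limit is $\mathcal H_t$-measurable. Right continuity of $\mathbf H$ then gives Definition 2.1 (i). Finally, $E\int e^{-rt}|Z^n_t|^2dt$ is bounded, so uniform integrability gives $Q^Z=Q$. This proves both lower semicontinuity and attainment. ∎

### 7.3 Proof of Lemma 5.2

For $|x-b|\le2\sqrt h$ and $0<t\le T_1$,
$$K_t\zeta^\pm(x)=\pm\frac{\psi(t)}{\sqrt{2\pi}}+O\Big(1+\frac h{(t+h)^{3/2}}\Big),\qquad|\partial_xK_t\zeta^\pm(x)|\le C\Big(1+\frac{\sqrt h}{(t+h)^{3/2}}\Big).\tag{7.1}$$
For $t\le h$ this follows from the sizes of $\zeta^\pm$ and their derivatives. For $t\ge h$ it follows by expanding the nearest Gaussian about its centre. All other sources in $S$ lie at distance at least $\Delta/2$ from $b+2b\mathbb Z$, and there the kernel and its derivatives are bounded.

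Put
$$N(t):=\int_0^t\big(|\dot Q|+|\beta|+|j-\nu|\big)ds .$$
As long as $|\beta|\le\sqrt h/2$ and $|j-\nu|\le\nu$, we have $|v|\le C(|\dot Q|+|\beta|)$. For $|x-b|\le2\sqrt h$ it follows that
$$|u(t,x)|\le C\int_0^t\frac{|v_s|\,ds}{(t-s+h)^{1/2}}+CN(t),\qquad|u_x(t,x)|\le C\int_0^t\frac{\sqrt h\,|v_s|\,ds}{(t-s+h)^{3/2}}+CN(t).\tag{7.2}$$
In particular $|u|/\sqrt h+|u_x|\le CN(t)/h$.

The system (5.2) reads
$$2\nu\beta_t=-u(t,b-\beta_t),\qquad j_t-\nu=-\tfrac12u_x(t,b-\beta_t).$$
While $N(t)\le\varepsilon L^{1/4}$, we have $N/h\le L^{-1/4}$. The first equation then has a unique root in $[-\sqrt h/2,\sqrt h/2]$, and the required bounds on $\beta$ and $j$ hold strictly. The pair $(\beta_t,j_t)$ is a Lipschitz function of $u(t)$ in the $C^2$ norm near $b$. For fixed $h$, in turn, $u(t)$ is Lipschitz in that norm as a function of $(\beta,j)\in L^1(0,t)$. So (5.2) is a Volterra equation with Lipschitz data. Picard iteration gives a unique continuous solution, measurable and non-anticipative in $Q$, for as long as $N\le\varepsilon L^{1/4}$.

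Integrating (7.2), we find
$$\int_0^t|\beta|\,ds\le C\int_0^t\frac{N(s)\,ds}{\sqrt{t-s}},\qquad\int_0^t|j-\nu|\,ds\le C\varepsilon+C\int_0^t\big(|\beta|+N\big)ds .$$
Thus $N(t)\le C\varepsilon+C\int_0^t(t-s)^{-1/2}N(s)\,ds$. Iterating once and applying Gronwall's lemma gives $N\le C\varepsilon$. Hence, for small $\varepsilon$, the solution exists on all of $[0,T_1]$. Moreover $|j-\nu|\le C\varepsilon/h=CL^{-1/2}$, and on the supports of $\zeta^\pm$,
$$\varphi\ge2\nu\sqrt h-C\varepsilon/\sqrt h\ge\nu\sqrt h .$$
There are no sources in $|x-b|<\sqrt h$, so $u$ is smooth there, and so is $\beta$.

The kernel of $K_t$ and its space derivative have $L^2$ norms at most $Ct^{-3/4}$. Therefore $\|u(t)\|_{L^2}\le C\int_0^t(t-s)^{-3/4}dN(s)$, and (5.3) follows.

Finally, by (7.1),
$$2\nu\beta_t=\frac1{\sqrt{2\pi}}\int_0^t\psi(t-s)v_s\,ds+O\Big(\varepsilon+\int_0^t\frac{h\,|v_s|\,ds}{(t-s+h)^{3/2}}\Big).$$
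The error is $O(\varepsilon)$ in $L^2(0,T_1)$, because $h(t+h)^{-3/2}$ has bounded $L^2$ norm. We also have $v=\dot Q/\Delta+O(|\beta|)$, and (7.2) gives $\int_0^t(t-s)^{-1/2}|\beta_s|\,ds\le CN(t)\le C\varepsilon$. This proves (5.4). ∎

### 7.4 Proof of Lemma 5.4

By symmetry it suffices to treat sales, and by approximation we may take $q\in C^1$.

Let $q^\pm\in C^1$ vanish after $T+2$, and start the band strategy at $(t,x)$ with $|x|\le b$. Let $w[q^+,q^-](t,x)$ be the expected sum of $q^+$ over its sale times and of $q^-$ over its purchase times. This function is continuous on the closed strip and satisfies
$$w_t+\tfrac12w_{xx}=0,\qquad w(t,\pm b)-w(t,\pm a)=q^\pm(t).$$
By time homogeneity, $w_t=w[(q^+)',(q^-)']$. The expected number of trades before $T+2$ is bounded. Hence $w$ is $C^{1,2}$ up to the boundary, and
$$|w|+|w_t|+|w_x|+|w_{xx}|\le C\max_\pm\|(q^\pm)'\|_\infty .\tag{7.3}$$

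Now take $w:=w[q,0]$. Let $\tau_y$ be the first passage time of Brownian motion to the level $y$, and put $w^0(t,x):=E\,q(t+\tau_{b-x})$. For $y\in[\Delta,2b]$ the density of $\tau_y$ and its derivatives are bounded. So $w^0$, $w^0_t$ and $w_x^0$ are $O(\|q\|_1)$ for $-b\le x\le a$. Between the trades of the band strategy $w^0(t,X_t)$ is a martingale, and therefore
$$w-w^0=w\big[\,w^0(\cdot,a),\ w^0(\cdot,-a)-w^0(\cdot,-b)\,\big].$$
By (7.3), $|w_x-w^0_x|\le C\|q\|_1$. Also
$$w^0(t,b-y)=q(t)+\int_0^\infty q'(t+s)P(\tau_y>s)\,ds,$$
and $P(\tau_y>s)/y$ increases to $\sqrt{2/(\pi s)}$ as $y\downarrow0$. Thus $w^0_x(t,b)=\mathcal Dq(t)$. We conclude that
$$w_x(t,b)=\mathcal Dq(t)+O(\|q\|_1),\qquad w_x(t,x)=O(\|q\|_1)\ \text{ for }x=a,-a,-b.\tag{7.4}$$

Extend $w$ to $x\in\mathbb R$ by higher order reflection and a cut-off, keeping (7.3). Itô's formula along the given strategy $Z$ yields
$$Ew(0,\xi)=E\sum_t\big[w(t,X_{t-})-w(t,X_t)\big]-E\int_0^{T+2}\big(w_t+\tfrac12w_{xx}\big)(t,X_t)\,dt .$$
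By stationarity of $\rho$, the left side equals $\nu\int q\,dt$. The integrand in the last term vanishes when $|X_t|\le b$. By Lemma 3.1 and (7.3), this term and the irregular trades together contribute $O(\|q'\|_\infty D)$.

By Taylor's formula and (7.4), a regular sale contributes $q(t)-\mathcal Dq(t)\beta_t$ and a regular purchase contributes $0$, in both cases up to $O(\|q\|_1d_t+\|q'\|_\infty d_t^2)$. Over the regular trades before $T+2$ we have $E\sum d_t^2\le CD$, and hence $E\sum d_t\le C\sqrt D$. The lemma follows. ∎
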